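\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand\KK{{\mathbb K}}
\newcommand\Zset{{\mathbb Z}}
\newcommand\Qset{{\mathbb Q}}
\newcommand\HH{{\mathcal H}}
\newcommand\TT{{\mathcal T}}
\newcommand\NN{{\mathcal N}}
\newcommand\ZZ{{\mathcal Z}}
\newcommand\OO{{\mathcal O}}
\newcommand\de{\delta}
\newcommand\la{\lambda}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ep{\varepsilon}
\newcommand\sig{\sigma}
\newcommand\pa{\partial}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Fract{Fract}
\DeclareMathOperator\wt{wt}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\ct{ct}
\DeclareMathOperator\lex{le}
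\DeclareMathOperator\GK{GKdim}

\begin{document}
\title[Isomorphisms of quantum nilpotent algebras]
{The isomorphism problem for quantum nilpotent algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the isomorphism problem for CGL extensions, also known as quantum
nilpotent algebras. If two such algebras are isomorphic, then there is an
isomorphism whose degree is bounded effectively in terms of their defining
relations. We prove that the core of a CGL extension, and the conjugacy class of
its maximal torus, depend only on the algebra. A CGL extension of rank $n$ either
has an elementary automorphism of an explicit form, or its full automorphism group
is an extension of a subgroup of $S_n$ by that torus. No symmetry, grading or
torsionfreeness is assumed, and the characteristic is arbitrary. For positively
graded CGL extensions we also prove an analog of the Matsumoto--Tits theorem: any
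two presentations with the same torus are related by rescalings, braid moves of
lengths $2$, $3$, $4$, $6$, and reflections.
\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

Let
\begin{equation}
\label{itOre}
R=\KK[x_1][x_2;\sig_2,\de_2]\cdots[x_N;\sig_N,\de_N]
\end{equation}
be an iterated skew polynomial algebra over a field $\KK$, and let $R_k$ be the
subalgebra generated by $x_1,\dots,x_k$. Following \cite{LLR}, one calls $R$ a
\emph{CGL extension} if a $\KK$-torus $\HH$ acts rationally on $R$ by
automorphisms in such a way that:
\begin{enumerate}
\item[(i)] each $x_k$ is an $\HH$-eigenvector;
\item[(ii)] each $\de_k$ is locally nilpotent;
\item[(iii)] each $\sig_k$ is the restriction to $R_{k-1}$ of some $h_k\in\HH$
whose eigenvalue $\la_k$ on $x_k$ is not a root of unity.
\end{enumerate}
These algebras are also called \emph{quantum nilpotent algebras}. They include all
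quantum affine spaces, the generic quantum matrix algebras and quantized Weyl
algebras, the quantum Schubert cell algebras, and their cocycle twists.

Goodearl and Yakimov \cite{GY} attached to the presentation \eqref{itOre} a
quantum torus containing $R$, a finite list of homogeneous prime elements, whose
number $n$ is the \emph{rank} of $R$, and a maximal choice of $\HH$, of rank $n$.
Their construction had two aims. One was to produce quantum cluster structures,
which they did in \cite{GY3}. The other was to classify automorphisms. The
difficulty with the second aim is that all of these objects depend on a
presentation, and an algebra may have many. For instance, $U_q^+(\mathfrak g)$ has
one for each reduced word of the longest element of the Weyl group.

Automorphism groups have been determined for a number of families, among them
single parameter quantum affine spaces \cite{AC}, the algebras
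$U_q^+(\mathfrak g)$ \cite{Y1}, quantum matrices \cite{Y2,GY2} (see \cite{Ji} for
the multiparameter case), and several quantized nilradicals \cite{JM}. The closest
general result is \cite[Theorem 4.2]{GY2}. It says that the unipotent
automorphisms of a symmetric, saturated, connected graded CGL extension are
trivial on a large subalgebra, the \emph{core}. Isomorphisms have likewise been
classified within particular families \cite{Ga,GH,Y1}. Here we treat arbitrary
isomorphisms between arbitrary CGL extensions.

Call $\KK$ \emph{effective} if its field operations and equality are computable
and one can compute the lattice of multiplicative relations among finitely many
given elements of $\KK^*$. The fields $\Qset$, $\Qset(q_1,\dots,q_m)$ and
$\mathbb F_p(q_1,\dots,q_m)$ are effective, by factorization. Our main result is
the following.

\begin{theorem}
\label{A}
Over an infinite effective field, there is an algorithm which takes the defining
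relations of two CGL extensions and decides whether they are isomorphic as
algebras.
\end{theorem}

The algorithm comes from an a priori bound on the degree of a suitably chosen
isomorphism (Theorem \ref{bound}). To obtain it, we first show that the torus
action can be recovered from the algebra. From now on $\HH$ is the maximal torus of
the presentation, that is, the group of all automorphisms having $x_1,\dots,x_N$ as
eigenvectors. A generator $x_k$ is \emph{free} if its weight is not a rational
combination of the weights of the others. A free generator quasi-commutes with all
generators and occurs in no $\de_l(x_j)$. The \emph{core} $C$ of $R$ is the
subalgebra generated by the $x_k$ which are not free.

\begin{theorem}
\label{B}
Any two CGL extension presentations of an algebra $R$ have the same core $C$. Their
maximal tori are conjugate by an automorphism of $R$ which is the identity on $C$.
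\end{theorem}

Let $\Aut_C(R)$ be the group of automorphisms fixing $C$ pointwise, and let
$\Aut(R,\HH)$ be the normalizer of $\HH$ in $\Aut(R)$.

\begin{theorem}
\label{C}
Let $R$ be an arbitrary CGL extension of rank $n$.

{\rm(a)} $\Aut(R)=\Aut_C(R)\cdot\Aut(R,\HH)$, and the action on the homogeneous
prime elements, taken up to scalars, gives an exact sequence
\[
1\longrightarrow\HH\longrightarrow\Aut(R,\HH)\longrightarrow S_n .
\]

{\rm(b)} Suppose there are a free generator $t$ and a monomial $m$ in the other
homogeneous prime elements such that $mt^{-1}$ is central. Then the maps
$t\mapsto t+\al m$, $\al\in\KK$, define automorphisms, and $\HH$ has infinite index
in $\Aut(R)$. If there is no such pair, then $\HH$ is normal in $\Aut(R)$ and
$\Aut(R)/\HH$ embeds in $S_n$.
\end{theorem}

In the first case of (b) we do not determine $\Aut_C(R)$. This group can be the
automorphism group of a commutative polynomial ring, which is a CGL extension with
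core $\KK$. The proof of Theorem \ref{B} also shows that CGL extensions without
free generators satisfy Zariski cancellation (Corollary \ref{cancel}).

Theorem \ref{C} rests on a study of the possible last steps $R=B[x;\sig,\de]$ of a
presentation. We call them \emph{descents}, by analogy with Coxeter groups. Each
descent is attached to a homogeneous prime element, and we show that a prime
element carries at most two of them. The analogy goes further when $R$ is
\emph{positively graded}, meaning that it has a $\Zset$-grading in which all $x_k$
are homogeneous of positive degree. The next theorem is a counterpart of the
theorem of Matsumoto and Tits on reduced words \cite{Ma}. The moves are defined in
Subsection \ref{moves}.

\begin{theorem}
\label{D}
Let $R$ be a positively graded CGL extension. Any two CGL extension presentations
of $R$ with maximal torus $\HH$ are connected by a sequence of rescalings, braid
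moves of lengths $2$, $3$, $4$, $6$, and reflections.
\end{theorem}

No root system appears in the hypotheses. Those of types $A_2$, $B_2$ and $G_2$
are produced by the proof.

Section \ref{back} collects background. Theorems \ref{B}, \ref{C}, \ref{D} and
\ref{A} are proved in Sections \ref{rigid}, \ref{desc}, \ref{mats} and \ref{iso},
respectively. Section \ref{iso} does not depend on Sections \ref{desc} and
\ref{mats}.

\subsection{Notation}
The base field $\KK$ is infinite and of any characteristic, and all maps are
$\KK$-linear. A $g$-derivation satisfies $D(ab)=D(a)b+g(a)D(b)$, and the inner ones
are written $\ad_g(a)(r):=ar-g(r)a$. The character lattice $X$ of $\HH$ is written
additively, and $\be(h)\in\KK^*$ is the value of $\be\in X$ at $h\in\HH$. The words
\emph{homogeneous} and \emph{graded} refer to the $X$-grading unless qualified,
and the $X$-degree of $r$ is its \emph{weight} $\wt r$. We write $\ZZ(S)$ for the
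center of $S$, and $[m]_\la:=1+\la+\dots+\la^{m-1}$. We put $\de_1:=0$.

\section{Prime elements, quantum tori and the core}
\label{back}

\subsection{Known results}
Let $R$ be a CGL extension as in \eqref{itOre}. It is a noetherian domain of
Gelfand--Kirillov dimension $N$, and its units are scalars. We use the following
facts.

\smallskip
(F1) \cite[Theorem 4.3, Proposition 4.7]{GY} There are homogeneous elements
\[
y_k=y_{p(k)}x_k-c_k,\qquad c_k\in R_{k-1},\quad y_{-\infty}:=1,
\]
such that the homogeneous prime elements of $R_k$ are, up to scalars, the $y_j$
with $j\in P_k$. Here $P_0=\varnothing$, $p(k)\in P_{k-1}\cup\{-\infty\}$, and
$P_k=(P_{k-1}\setminus\{p(k)\})\cup\{k\}$. We call these $y_j$ the \emph{primes} of
$R_k$; each is normal and generates a completely prime ideal. If $\de_k=0$, then
$p(k)=-\infty$ and $c_k=0$. Otherwise $u:=y_{p(k)}$ is a prime of $R_{k-1}$ which
does not divide $c_k$, and
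\[
\de_k=\ad_{\sig_k}(u^{-1}c_k),\qquad \de_k\sig_k^{-1}(u)=(\la_k-1)c_k .
\]
Moreover, $\de_k$ kills $c_k$ and the other primes of $R_{k-1}$. We put $P:=P_N$.

(F2) \cite[Theorem 4.6]{GY} The $y_k^{\pm1}$ generate a quantum torus $\TT$ with
$R\subseteq\TT\subseteq\Fract(R)$. It has the basis of monomials $y^m$,
$m\in\Zset^N$. By the recursion in (F1), the expansion of an element of $R_k$
involves only $y_1,\dots,y_k$, and no negative power of a $y_j$ with $j\in P_k$.

(F3) \cite[Theorems 5.3, 5.5, Corollary 5.4]{GY} The eigenvalues of an element of
$\HH$ on the $n$ generators $x_k$ with $\de_k=0$ can be prescribed arbitrarily.
The eigenvalue on any other generator is a Laurent monomial in the eigenvalues on
the preceding ones. Thus $X$ is the universal abelian group grading the defining
relations, and $\HH=\Hom(X,\KK^*)$ restricts onto the maximal torus of each $R_k$.
For every nonzero normal element $u$ of $R$ there is $\varphi_u\in\HH$ with
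$ur=\varphi_u(r)u$ for all $r\in R$.

(F4) \cite[Proposition 3.2]{LLR}, \cite[Section 2]{GY}, \cite[Theorem II.6.4]{BG}
Every nonzero graded ideal of $R$ contains a product of primes. Every nonzero
homogeneous normal element is a scalar multiple of such a product. The
$\HH$-fixed central elements of $\Fract(R)$ are scalars.

(F5) \cite[Section 2]{Ca}, \cite[Lemma 2.6]{LLR} Suppose $R=B[x;h,\de]$, where $B$
is graded, $x$ is homogeneous, $h\in\HH$, $\de$ is locally nilpotent, and
$\la:=(\wt x)(h)$ is not a root of unity. Then the powers of $x$ form an Ore set,
\[
\theta(b):=\sum_{m\ge0}\frac{(1-\la)^{-m}}{[m]_\la!}\,\de^mh^{-m}(b)\,x^{-m}
\]
is a graded algebra embedding of $B$ in $R[x^{-1}]$, and
$R[x^{-1}]=\theta(B)[x^{\pm1};h]$. For $B=R_{N-1}$, (F1) gives
$y_N=\theta(y_{p(N)})x_N$.

\smallskip
A \emph{homogeneous presentation} of $R$ is a sequence of generators which makes
$R$ a CGL extension for the given action of $\HH$. Its maximal torus is again
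$\HH$, because its universal grading group maps onto $X$ and is free of rank $n$.

\subsection{Two lemmas}

\begin{lemma}
\label{normal}
Let $z\in\Fract(R)$ be an $\HH$-eigenvector such that $zr=h(r)z$ for some
$h\in\HH$ and all $r\in R$. Then $z$ is a scalar multiple of a Laurent monomial in
the primes. In particular, if $y^m$ commutes with all monomials of weight $0$ in
$\TT$, then $m$ is supported on $P$.
\end{lemma}

\begin{proof}
The set $\{r\in R\mid zr\in R\}$ is a nonzero graded ideal, so it contains a
product $e$ of primes. Then $ze$ is homogeneous and normal in $R$, and (F4)
applies. In the last statement, conjugation by $y^m$ is given by a character of
$\Zset^N$ which factors through $X$, that is, by an element of $\HH$.
\end{proof}

\begin{lemma}
\label{nil}
Let $S$ be an $X$-graded domain, $g\in\HH$, and $a\in S$ a nonzero homogeneous
element such that $\rho:=(\wt a)(g)$ is not a root of unity.

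{\rm(a)} If $r$ is homogeneous and $g(r)a=\kappa ar$ with $\kappa\in\KK^*$, then
\[
\ad_g(a)^k(r)=\prod_{i=0}^{k-1}(1-\kappa\rho^i)\,a^kr .
\]
In particular, $\ad_g(a)$ is not nilpotent on any positive power of $a$.

{\rm(b)} If $\de$ is a locally nilpotent $g$-derivation of $S$, homogeneous of
weight $\wt a$, then $\de+\ad_g(a)$ is not nilpotent on $a$.
\end{lemma}

\begin{proof}
Part (a) is an induction on $k$. For (b), let $|r|$ be the largest $j$ with
$\de^j(r)\ne0$. Since $g\de=\rho\de g$, the $q$-Leibniz rule gives
$|rr'|=|r|+|r'|$. Now $\de$ lowers this degree, while $\ad_g(a)$ raises it by at
most $|a|\ge0$. So $(\de+\ad_g(a))^k(a)$ is a nonzero multiple of $a^{k+1}$ plus
terms of lower degree.
\end{proof}

\begin{corollary}
\label{diag}
An automorphism $\psi$ of $R$ having all $y_k$ as eigenvectors lies in $\HH$.
\end{corollary}

\begin{proof}
It commutes with $\HH$ and preserves each $R_k=R\cap\Fract(R_k)$. So
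$\psi(x_k)=\al(x_k+b)$ with $\al\in\KK^*$ and $b\in R_{k-1}$ of weight $\wt x_k$.
On $R_{k-1}$ we have $\al(\de_k+\ad_{h_k}(b))=\psi\de_k\psi^{-1}$, which is locally
nilpotent. Hence $b=0$.
\end{proof}

\subsection{The core}
Let $x_k$ be free. Then $R$ has a $\Zset$-grading in which $x_k$ has degree $1$ and
the other generators have degree $0$. Hence $\de_k=0$, and $x_k$ does not occur in
$\de_l(x_j)$ for $j\ne k$. For $l>k$, induction gives $\de_l(x_k)\in R_{l-1}x_k$,
which forces $\de_l(x_k)=0$ by the additivity of the degree used in Lemma
\ref{nil}(b). Thus $x_k=y_k$ is a prime of $R$.

It follows that $R$ is obtained from its core $C$ by adjoining the free generators
$t_1,\dots,t_f$ as quasi-commuting variables, and that
\begin{equation}
\label{split}
\HH=\HH_C\times(\KK^*)^f ,
\end{equation}
where $\HH_C$ fixes the $t_i$ and the second factor fixes $C$. The core is a CGL
extension without free generators. Its maximal torus is $\HH_C$, and its
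$y$-elements are the $y_k$ for which $x_k$ is not free. For symmetric CGL
extensions, this is the core introduced in \cite[Section 4]{GY2}.

\section{Rigidity of the maximal torus}
\label{rigid}

\subsection{Derivations}
Let $U$ be the localization of $R$ at its primes. By Lemma \ref{normal} and (F4),
each nonzero weight space of $\ZZ(U)$ is spanned by a unit. Every
$\xi\in\Hom(X,\ZZ(U))$ defines a derivation of $U$ by $r\mapsto\xi(\wt r)r$.

Derivations of $R$ were computed under additional hypotheses in \cite{LLO}. We need
only the following statement on $U$. As in that paper, the proof compares several
localizations.

\begin{lemma}
\label{der}
Every derivation of $U$ has the form $\ad(a)+\xi$ with $a\in U$ and
$\xi\in\Hom(X,\ZZ(U))$.
\end{lemma}

\begin{proof}
We use induction on the number of nonzero $\de_k$. If there are none, $U$ is a
quantum torus and the result is in \cite{OP}. Otherwise we may assume
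$\de_N\neq0$, since a last generator with $\de_N=0$ is free and can be moved to the
front. Write $B=R_{N-1}$, $x=x_N$ and $y=y_N=ux-c$, and let $U_B$ be the
localization of $B$ at its primes. By (F1) and (F5),
\[
U[x^{-1}]=\theta(U_B)[x^{\pm1};\sig_N],\qquad U[u^{-1}]=U_B[y^{\pm1};\varphi_y].
\]
The induction hypothesis applies to both algebras, with grading group
$X\oplus\Zset$. Both have center $\ZZ(U)$, by Lemma \ref{normal}. Let $E_1$ and
$E_2$ be the Euler derivations which measure the exponents of $x$ and of $y$ in
these two descriptions.

Let $D$ be a derivation of $U$. We may assume it is homogeneous of weight
$\gamma$. Then $D=\ad(a_1)+\xi_1=\ad(a_2)+\xi_2$ on $\Fract(R)$, where
$a_1\in U[x^{-1}]$ and $a_2\in U[u^{-1}]$ have weight $\gamma$, and
\[
\xi_i=z(\eta_i+\al_iE_i),\qquad \eta_i\in\Hom(X,\KK),\quad\al_i\in\KK,\quad
\ZZ(U)_\gamma=\KK z .
\]
Suppose $z\ne0$. Then $D':=\eta+\al_1E_1-\al_2E_2$ is inner on $\Fract(R)$, where
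$\eta=\eta_1-\eta_2$. Any total group order on $\Zset^N$ embeds $\Fract(R)$ in the
division ring of Malcev--Neumann series in the $y^m$. The constant term satisfies
$\ct(ab)=\ct(ba)$, so $\ct(r^{-1}D'(r))=0$ for all $r\ne0$.

Taking $r=c=\theta(c)$ gives $\eta(\wt c)=0$. Taking $r=y=\theta(u)x$, which has
the same weight, gives $\al_1=\al_2$. Taking $r=x=u^{-1}(y+c)$ gives
\[
\eta(\wt x)+\al_1-\al_2\ct\bigl((y+c)^{-1}y\bigr)=0 .
\]
The constant term here is $0$ for an order which expands in increasing powers of
$y$, and $1$ for an order which expands in decreasing powers. Hence
$\al_1=\al_2=0$. Taking $r=x_k$ now gives $\eta=0$.

So in all cases $\xi_1=\xi_2\in\Hom(X,\ZZ(U))$. Then $a_1-a_2$ is central and
homogeneous, so it lies in $U$, and $a_1\in U[x^{-1}]\cap U[u^{-1}]$. This
intersection is $U$. Indeed, after multiplying by primes we only need to observe
that if $r\in\bigoplus_jB[u^{-1}]x^j$ and $rx^m\in R$, then $r\in R$.
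\end{proof}

\subsection{Actions of one-parameter groups}
For $h\in\HH$, let $\NN_h$ be the space of $r\in R$ such that $ra=h(a)r$ for all
$a\in R$. By (F3) and (F4), every normal element lies in some $\NN_h$, and $\NN_h$
is spanned by monomials in the primes. Thus $\NN:=\bigoplus_h\NN_h$ is the quantum
affine space algebra generated by the primes, and it does not depend on the
presentation.

\begin{proposition}
\label{onepar}
Let $G=\mathbb G_m$ or $\mathbb G_a$ act rationally on $R$ by automorphisms. Then
$G\cdot y_j\subseteq\NN_{\varphi_{y_j}}$ for all $j\in P$. Moreover, $G$ preserves
$C$ and acts on it by elements of $\HH_C$.
\end{proposition}

The last step of the proof adapts the extremal ray argument of \cite{Y1}.

\begin{proof}
The orbit of a prime $y_j$ consists of normal elements and spans a finite
dimensional space. So it lies in finitely many $\NN_h$. Being irreducible, it lies
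in one of them. This proves the first statement.

Put $\OO:=\KK[[s]]$, and embed $\KK[G]$ in $\OO$ by expanding at the identity. The
action gives an $\OO$-algebra automorphism $g$ of $R\otimes\OO$ which is the
identity modulo $s$. It extends to $U[[s]]$ and $\TT[[s]]$. We will show that
\begin{equation}
\label{goal}
g(y_k)\in\OO y_k\quad\text{whenever $x_k$ is not free.}
\end{equation}
Then these $y_k$ are $G$-eigenvectors, $G$ preserves $C=R\cap\Fract(C)$, and
Corollary \ref{diag} finishes the proof.

\smallskip
\emph{Step 1: \eqref{goal} holds for primes.} There are $F\in1+sU[[s]]$ and a
homomorphism $z:X\to1+s\ZZ(U)[[s]]$ such that
\[
g(r)=F\,z(\wt r)\,r\,F^{-1}\quad\text{for homogeneous } r\in U.
\]
Indeed, if such a formula holds modulo $s^m$, then the coefficient of $s^m$ in the
error is a derivation of $U$. By Lemma \ref{der} it can be removed by changing $F$
and $z$ in order $m$. Put $z_l:=z(\wt y_l)$.

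Fix $j\in P$ with $x_j$ not free. Let $\TT^+\supseteq R$ be the span of the
monomials with nonnegative exponent of $y_j$. Let $\TT^c$ be the span of those
which commute with all $y_l$, $l\ne j$. Write $F=F'F''$, where $F''$ is the
projection of $F$ to $\TT^c[[s]]$. Then $F'$ has projection $1$, and
$g(y_l)F'=F'z_ly_l$ for $l\ne j$. Suppose the coefficients of $F'$ and of these
$z_l$ lie in $\TT^+$ in orders less than $m$. The coefficient of $s^m$ gives
\[
y_lF'_my_l^{-1}-F'_m-z_{l,m}\in\TT^+,\qquad\forall\,l\ne j .
\]
Here $z_{l,m}\in\TT^c$, while each monomial of $F'_m$ fails to commute with some
$y_l$, $l\neq j$. Hence $z_{l,m}$ and $F'_m$ lie in $\TT^+$. By induction,
$z_l\in\ZZ^+[[s]]$ for $l\ne j$, where $\ZZ^+:=\ZZ(U)\cap\TT^+$.

A linear form on $X$ which vanishes on $\wt y_l$ for all $l\ne j$ vanishes on
$\wt x_l$ for all $l\ne j$, because $j\in P$. Since $x_j$ is not free, the form is
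zero. So $z_j^b\in\ZZ^+[[s]]$ for some $b>0$. This implies $z_j\in\ZZ^+[[s]]$. To
see it, note that roots of order invertible in $\KK$ exist and are unique in both
$1+s\ZZ^+[[s]]$ and $1+s\ZZ(U)[[s]]$. In characteristic $p$, the $p$-th power of a
series is taken coefficientwise, and $a^p\in\ZZ^+$ implies $a\in\ZZ^+$ for
$a\in\ZZ(U)$.

By the first paragraph, $g(y_j)=z'y_j\in\NN\otimes\OO$ with $z'$ central. Then
$z'\varphi_{y_j}(F)=z_jF$, and projecting to the $\varphi_{y_j}$-invariants gives
$z'=z_j$. Hence $g(y_j)\in y_j(R\otimes\OO)$. The same holds for $g^{-1}$, and the
units of $R\otimes\OO$ lie in $\OO$. So $g(y_j)\in\OO^*y_j$.

\smallskip
\emph{Step 2: removing the free generators.} Since $g$ multiplies each free
generator by a central element of $U\otimes\OO$, there is an $\OO$-algebra
endomorphism $\gamma$ of $R\otimes\OO$ which fixes $C$ and agrees with $g$ on the
free generators. By Step 1, its restriction to $\NN\otimes\OO$ is the automorphism
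$g$ composed with a rescaling of the primes. So $\gamma$ is surjective. It is
injective because it is the identity modulo $s$. Replacing $g$ by $\gamma^{-1}g$
does not affect \eqref{goal}. We may therefore assume that $g(y_j)\in\OO y_j$ for
all $j\in P$.

\smallskip
\emph{Step 3: $g(y_k)\in\OO y_k$ for all $k$.} Consider the terms $s^my^v$ with
$m\geq1$ which occur in the elements $g^{\pm1}(y_k)y_k^{-1}$. Only finitely many
$v$ occur, so the convex hull $\Pi$ of $0$ and the points $v/m$ is a polytope.
Suppose it has a vertex $\pi\ne0$. Let $Z:=s^{m_0}y^{v_0}$, where $v_0=m_0\pi$ is
integral and $m_0>0$ is minimal.

The series in $\TT[[s]]$ all of whose terms $s^my^v$ satisfy $v\in m\Pi$ form a
subalgebra. It contains $g^{\pm1}(y^a)(y^a)^{-1}$ for every $a\in\Zset^N$. Since
$\pi$ is a vertex, discarding the terms with $v\ne m\pi$ is a homomorphism from this
subalgebra to $\KK[[Z]]$. Applying it to $g$ and $g^{-1}$ produces mutually inverse
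continuous $\OO$-algebra automorphisms of $\TT[[s]]$,
\[
\bar g^{\pm1}(y^a)=f_a^\pm(Z)\,y^a,\qquad f^\pm_a(0)=1 .
\]
The $f^\pm_{e_k}$ are polynomials, not all equal to $1$, and $f^\pm_{e_j}=1$ for
$j\in P$. All $f_a^\pm$ are rational functions.

Thus $\bar g(Z)=\psi(Z)$, where $\psi$ is a rational function with a rational
inverse under composition. So $\psi(Z)=Z/(1+\al Z)$ for some $\al\in\KK$. If
$y^{v_0}$ is central, then $v_0$ is supported on $P$ and $\al=0$. Otherwise
$y_kZ=qZy_k$ for some $k$ and some $q\ne1$. Applying $\bar g$ gives
$\psi(qZ)=q\psi(Z)$, and again $\al=0$. So $\bar g$ fixes $Z$, and
$f^+_{e_k}f^-_{e_k}=1$ for all $k$. This forces all these polynomials to equal $1$,
a contradiction. Hence $\Pi=\{0\}$.
\end{proof}

\subsection{Independence of the presentation}
For a commutative counterpart of Theorem \ref{B}, concerning the maximal torus of a
rigid affine variety, see \cite{AG}.

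\begin{proof}[Proof of Theorem {\rm\ref{B}}]
Let $C'$, $\HH'$ and $t'_i$ be the core, the maximal torus and the free generators
of a second presentation. By Proposition \ref{onepar}, each generator $x_k$ of $C$
is homogeneous for the degree in $t'_i$. If that degree is positive, then $t'_i$
divides $x_k$. Comparing leading monomials shows that $x_k$ is then a scalar
multiple of $t'_i$. So $x_k$ would be the only generator of $C$ of nonzero degree,
and it would be free in $C$. This is impossible, and so $C\subseteq C'$. By symmetry
$C=C'$. Tori are generated by their one-parameter subgroups, so the proposition
also shows that $\HH$ and $\HH'$ have the same image in $\Aut(C)$. In particular,
$C$ has the same primes in both presentations.

Let $\mathfrak m$ and $\mathfrak m'$ be the ideals of $\NN$ generated by the primes
of the two presentations of $R$. Both have codimension one. If $t'_i$ is not
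central, it lies in some $\NN_h$ with $h\ne1$, and hence in $\mathfrak m$. If it is
central, we can move it into $\mathfrak m$ by adding a scalar, which is an
automorphism fixing $C$. So we may assume $\mathfrak m=\mathfrak m'$.

The space $\mathfrak m/\mathfrak m^2$ inherits the grading of
$\NN=\bigoplus\NN_h$, and both lists of primes give bases compatible with it. After
renumbering, we therefore have $\varphi_{t_i}=\varphi_{t'_i}$ for all $i$. So
$t'_it_i^{-1}$ is central, and $t_i\mapsto t'_i$ defines an automorphism of $R$
fixing $C$. By \eqref{split}, it conjugates $\HH$ to $\HH'$.
\end{proof}

The cancellation problem for noncommutative algebras was studied in \cite{BZ}.

\begin{corollary}
\label{cancel}
Let $R$ be a CGL extension without free generators, and $S$ any $\KK$-algebra. If
the polynomial extensions $R[t_1,\dots,t_m]$ and $S[t'_1,\dots,t'_m]$ are
isomorphic, then every isomorphism between them maps $R$ onto $S$.
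\end{corollary}

\begin{proof}
Identify the two algebras. They form a CGL extension with core $R$. Since
$\mathbb G_a$ has no nontrivial characters, Proposition \ref{onepar} shows that the
translations of the $t'_i$ fix $R$. So $R\subseteq S$. An element $a\in S\setminus R$
would have positive degree in the $t_i$. The sum $\sum_jRa^j$ would then be direct,
giving $\GK S>\GK R$. But $\GK S+m=\GK R+m$.
\end{proof}

\section{Descents and automorphism groups}
\label{desc}

\subsection{Descents}

\begin{definition}
A \emph{descent} of a graded subalgebra $S$ of $R$ is a triple $(B,x,h)$ such that
$S=B[x;h,\de]$, where $B$ is a graded subalgebra, $x$ is homogeneous of weight
$\mu$, $h\in\HH$, the scalar $\la:=\mu(h)$ is not a root of unity, and $\de$ is
locally nilpotent on $B$. We call $B$ the \emph{base} of the descent.
\end{definition}

The base is not assumed to be a CGL extension. It determines $x$ up to a scalar.
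Indeed, any other choice is a multiple of $x+b$ with $b\in B$ of weight $\mu$, it
has the same automorphism $h|_B$, and so $b=0$ by Lemma \ref{nil}(b).

Let $\ep(r)$ be the degree of $r\in S$ as a polynomial in $x$. There is an
$h^{-1}$-derivation $\pa$ of $S$ with
\[
\pa(B)=0,\qquad\pa(x)=1,
\]
since these rules respect the relations $xb=h(b)x+\de(b)$. It has weight $-\mu$ and
kernel $B$, and it lowers every positive value of $\ep$ by exactly one.

Now let $S=R$. Adjoining to $R$ a variable of weight $-\mu$ by means of $h^{-1}$
and $\pa$ gives a CGL extension. By (F1), there is a unique prime $y$ of $R$ with
$\pa(y)\ne0$, and
\begin{equation}
\label{inner}
\pa=\ad_{h^{-1}}(y^{-1}u)\quad\text{for some homogeneous } u\in R\setminus yR .
\end{equation}
We say that the descent is \emph{attached to} $y$.

The algebra $R[x^{-1}]=\theta(B)[x^{\pm1};h]$ has a $\Zset$-grading in which
$\theta(B)x^j$ has \emph{level} $j$. An element $r$ of weight $\be$ has level $j$
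if and only if
\begin{equation}
\label{level}
xrx^{-1}=\be(h)\la^{-j}r .
\end{equation}
The top component of $r\in R$ has level $\ep(r)$, and such top components span
$\theta(B)[x]$. By Lemma \ref{nil}(a), $\ad_h(x)^k$ kills a nonzero element of level
$j$ exactly when $-k<j\le0$. In particular,
\begin{equation}
\label{base}
B=\{r\in R\mid \ad_h(x)\text{ is nilpotent on } r\}.
\end{equation}

\subsection{Pairs of descents}
The data belonging to a second descent will be marked with a prime symbol.

\begin{proposition}
\label{pair}
Let $(B,x,h)$ and $(B',x',h')$ be descents of a CGL extension $R$, with $B\ne B'$.

{\rm(a)} There are integers $e,e'\ge0$ such that
\[
\mu(h')\mu'(h)=\la^{-e}=(\la')^{-e'} .
\]
In particular, $e=0$ if and only if $e'=0$. In that case $\pa'(B)\subseteq B$.

{\rm(b)} $x\in B'$ if and only if $x'\in B$. Both hold if $e>0$.

{\rm(c)} If the descents are attached to the same prime, then $\la\la'=1$.
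\end{proposition}

\begin{proof}
Put $g:=(h')^{-1}$ and $\omega:=\mu(h')\mu'(h)$. Write $\pa'=\ad_g(d)$ with
$d=(y')^{-1}u'$, as in \eqref{inner}. The prime $y'$ quasi-commutes with $x$, so it
has a level, and the grading by levels extends to the localization at $y'$. Write
$d=d_f+\dots+d_e$, where $d_j$ has level $j$ and $d_f,d_e\ne0$. By \eqref{level},
\[
g(x)d_j=\omega^{-1}\la^{-j}d_jx,\qquad(\wt d_j)(g)=\la' .
\]
Since $\pa'$ is nilpotent on $x$, so are its extreme components $\ad_g(d_e)$ and
$\ad_g(d_f)$. Lemma \ref{nil}(a) yields integers $k_e,k_f\ge0$ with
\begin{equation}
\label{ends}
\omega\la^e=(\la')^{k_e},\qquad\omega\la^f=(\la')^{k_f}.
\end{equation}

(a) Suppose $e<0$. Then $\pa'$ lowers $\ep$, so $\ep'\le\ep$. Thus
$B\subseteq B'$ and $\ep'(x)=1$, whence $\ep'=\ep$ and $B=B'$. Therefore $e\ge0$.

The operator $\ad_g(d_e)$ sends the top component of $r\in R$ either to zero or to
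the top component of $\pa'(r)$. So it preserves $\theta(B)[x]$ and is locally
nilpotent there. Its $k_e$-th power sends $x$ to a nonzero multiple of
$d_e^{k_e}x$, which has positive level. Hence $d_e^{k_e}\in\theta(B)[x]$, and Lemma
\ref{nil}(a) forces $k_e=0$. So $\omega=\la^{-e}$, and the other equality follows by
symmetry. If $e=0$, then $\pa'$ does not raise $\ep$, so it preserves $B$.

(b) We have $\pa'(x)=\sum_j(1-\la^{e-j})d_jx$. If this is nonzero, then $f<e$, and
$\la^{e-f}(\la')^{k_f}=1$ by \eqref{ends}. Together with $\la^e=(\la')^{e'}$, this
gives $(e-f)e'+ek_f=0$, so $e'=e=0$. Thus $e>0$ implies $x\in B'$, and by symmetry
$x'\in B$.

Now let $e=0$ and $x\in B'$. Write $x'=\sum b_jx^j$ with $b_j\in B$. Then
$1=\sum\pa'(b_j)x^j$ with $\pa'(b_j)\in B$, so $r:=x'-b_0$ lies in $B'$. If
$r\ne0$, then $r$ and $x'$ have the same top component $a$. So $\ad_{h'}(x')^k(r)$
has top component $\ad_{h'}(a)^k(a)\ne0$ for all $k$. This contradicts the local
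nilpotence of $\de'$. Hence $x'=b_0\in B$. The converse follows by symmetry.

(c) Put $\psi:=\varphi_yh^{-1}$ and $\psi':=\varphi_y(h')^{-1}$. By \eqref{inner},
we have $ur=\psi(r)u$ and $u'r=\psi'(r)u'$ in the domain $R/yR$. Let
$\be:=\wt u=\wt y-\mu$ and $\be':=\wt u'=\wt y-\mu'$. Taking $r=u$ and $r=u'$
gives
\[
\be(\psi)=\be'(\psi')=\be'(\psi)\be(\psi')=1 .
\]
So $(\be'-\be)(\psi(\psi')^{-1})=1$, that is, $\omega=\la\la'$. By (a),
$\la^{e+1}\la'=1=\la(\la')^{e'+1}$. Hence $(e+1)(e'+1)=1$, so $e=0$ and
$\la\la'=1$.
\end{proof}

\begin{corollary}
At most two bases of descents are attached to each prime. A CGL extension of
length $N$ and rank $n$ has at most $(2n)^N$ homogeneous presentations, up to
rescaling the generators.
\end{corollary}

\begin{proof}
Three distinct bases attached to one prime would give $\la^2=1$. The second
statement follows by induction on $N$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
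(a) Let $\psi\in\Aut(R)$. By Theorem \ref{B},
$\psi\HH\psi^{-1}=\gamma\HH\gamma^{-1}$ for some $\gamma\in\Aut_C(R)$. This gives
the product decomposition.

Suppose that $\psi$ normalizes $\HH$ and has every prime as an eigenvector. The
descent $(R_{N-1},x_N,h_N)$ and its image under $\psi$ are both attached to $y_N$,
and they have the same scalar $\la_N$. Since $\la_N^2\ne1$, Proposition
\ref{pair}(c) gives $\psi(R_{N-1})=R_{N-1}$. So $x_N$ is an eigenvector of $\psi$,
and hence so is the leading coefficient $y_{p(N)}$ of $y_N$. Thus the restriction of
$\psi$ to $R_{N-1}$ satisfies the same hypotheses. By induction all $x_k$ are
eigenvectors, and $\psi\in\HH$.

(b) If $mt^{-1}$ is central, then $t+\al m$ commutes with the other generators in
the same way as $t$ does. The resulting automorphisms lie in distinct cosets of
$\HH$. If there is no such pair, then $\NN_{\varphi_t}\subseteq tR$ for every free
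generator $t$. By Proposition \ref{onepar}, every rational $\mathbb G_m$-action then
has all generators, free or not, as eigenvectors. So $\HH$ contains all of its
conjugates, and (a) applies.
\qed

\section{Braid moves and reflections}
\label{mats}

\subsection{The moves}
\label{moves}

\begin{definition}
Two homogeneous presentations differ by a \emph{braid move of length}
$m\in\{2,3,4,6\}$ if they agree outside a block of $m$ consecutive generators, and
their blocks $(z_m,\dots,z_1)$ and $(z'_m,\dots,z'_1)$ satisfy $z_m=z'_1$ and
$z'_m=z_1$. For $m=3,4,6$ we require in addition:
\begin{enumerate}
\item[(i)] $z_1$ and $z'_1$ satisfy quantum Serre relations
\[
\ad_h(z_1)^{e+1}(z'_1)=0=\ad_{h'}(z'_1)^{e'+1}(z_1)
\]
with $h,h'\in\HH$ and $ee'=1,2,3$, respectively;
\item[(ii)] both blocks lie in the subalgebra generated by $z_1$ and $z'_1$;
\item[(iii)] the weights of the two blocks are the positive roots of the
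corresponding root system $A_2$, $B_2$ or $G_2$, in its two convex orders.
\end{enumerate}
\end{definition}

A braid move of length $2$ thus interchanges two adjacent generators. The longer
moves are modeled on the change of Lusztig's root vectors under a braid relation.
The next construction is modeled on his symmetry between the kernels of the two
skew derivations of $U_q^+(\mathfrak g)$ attached to a simple root
\cite[Section 38.1]{Lu}.

\begin{lemma}
\label{refl}
Let $(B,x,h)$ and $(B',x,h')$ be descents of a CGL extension $R$ with the same
variable and $B\ne B'$. There is a homomorphism $\nu:X\to\Zset$ with
$\be(h)=\be(h')\la^{\nu(\be)}$ for all $\be\in X$. The formula
\[
T(a):=(\theta')^{-1}\bigl(\theta(a)x^{-\nu(\wt a)}\bigr)
\]
for homogeneous $a$ defines a linear bijection $B\to B'$, which sends homogeneous
presentations of $B$ to homogeneous presentations of $B'$.
\end{lemma}

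\begin{proof}
Since $x\notin B'$, Proposition \ref{pair} gives $e=0$ and so $\la\la'=1$. By
\eqref{level}, an element of weight $\be$ which has level $j$ for the first descent
has some level $j'$ for the second, and $\be(h)\la^{-j}=\be(h')\la^{j'}$. So
$\nu(\be):=j+j'$ is well defined, and $\nu(\mu)=2$. It follows that $\theta'(B')$ is
spanned by the elements $\theta(a)x^{-\nu(\wt a)}$.

The bijection $T$ changes weights by the involution $\be\mapsto\be-\nu(\be)\mu$ of
$X$. It satisfies $T(a)T(b)=\chi(\wt a,\wt b)T(ab)$ for the bicharacter
$\chi(\be,\gamma):=\gamma(h)^{-\nu(\be)}$. Such a twist preserves CGL extension
presentations. It composes $\de_k$ with an element of $\HH$, and it multiplies $h_k$
by the character $\chi(\wt x_k,\cdot)\chi(\cdot,\wt x_k)^{-1}$, which does not
change $\la_k$.
\end{proof}

A \emph{reflection} of a homogeneous presentation applies this lemma to some $R_k$,
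with $B=R_{k-1}$ and $x=x_k$. It replaces $x_j$ by $T(x_j)$ for $j<k$ and keeps the
other generators.

\subsection{Descents in the positively graded case}
For the rest of this section, $R$ is positively graded. We fix descents $(B,x,h)$
and $(B',x',h')$ of $R$ with $B\ne B'$, and put $A:=B\cap B'$.

\begin{lemma}
\label{crossed}
If $x\notin B'$, then $x'\in\KK^*x$.
\end{lemma}

\begin{proof}
By Proposition \ref{pair}, $e=0$ and both $\pa'(x)$ and $\pa(x')$ are nonzero. Their
degrees in the positive grading are opposite, so both are scalars. Thus $\mu=\mu'$
and $\la\la'=1$. After rescaling, $x'=x+b$ with $b\in B$ of weight $\mu$. Put
$\al:=\pa'(x)$. Applying $\pa'$ to the relations $xa=h(a)x+\de(a)$ gives
\[
\pa'\de-\la\de\pa'=\al\bigl(1-(h')^{-1}h\bigr)\quad\text{on } B .
\]
Since $\pa'(b)=1-\al$ is a scalar, induction on $k\ge1$ yields
\[
\pa'\de^k(b)=\al[k]_\la(1-\la^{k+1})\,\de^{k-1}(b).
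\]
The coefficients are nonzero and $\de$ is locally nilpotent, so $b=0$.
\end{proof}

\begin{proposition}
\label{ranktwo}
Suppose $x\in B'$. Then for some $m\in\{2,3,4,6\}$ there are chains
\[
R=B_0\supset B_1\supset\dots\supset B_m=A,\qquad
R=B'_0\supset B'_1\supset\dots\supset B'_m=A
\]
with $B_1=B$ and $B'_1=B'$, in which each term is the base of a descent of the
preceding one. The variables $z_1=x,z_2,\dots,z_m$ and $z'_1=x',z'_2,\dots,z'_m$ of
these descents can be chosen to satisfy the conditions of a braid move.
\end{proposition}

\begin{proof}
By Proposition \ref{pair}(b), also $x'\in B$. Hence $\de$ and $\de'$ preserve $A$.
If $e=0$, then $\pa'$ preserves $B$, so $B=\bigoplus_jA(x')^j$. Thus $(A,x',h')$ is
a descent of $B$. Symmetrically, $(A,x,h)$ is a descent of $B'$, and we take $m=2$.

Now let $e,e'>0$. Since $\la^e=(\la')^{e'}$, we have
\begin{equation}
\label{pos}
\la^i(\la')^j=1\ \text{ with } i,j\ge0\quad\Longrightarrow\quad i=j=0 .
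\end{equation}
For $\be=a\mu+b\mu'$ put $h_\be:=h^a(h')^b$, so that
$\be(h_\be)=\la^{a^2-eab}(\la')^{b^2}$. The weights $\mu$ and $\mu'$ are linearly
independent: a relation with $ab\ge0$ contradicts the positive grading, and one with
$ab<0$ contradicts \eqref{pos}. Define reflections of $\Zset\mu\oplus\Zset\mu'$ by
\[
s\mu=-\mu,\quad s\mu'=\mu'+e\mu,\qquad s'\mu'=-\mu',\quad s'\mu=\mu+e'\mu' .
\]
Both preserve the function $\be\mapsto\be(h_\be)$, and
\begin{equation}
\label{coroot}
s\be=\be+l\mu\quad\Longrightarrow\quad\mu(h_\be)\be(h)=\la^{-l}.
\end{equation}
Let $m\in\{3,4,6,\infty\}$ be the order of $ss'$. Put $\be_1:=\mu$, $\be'_1:=\mu'$,
$\be_{k+1}:=s\be'_k$ and $\be'_{k+1}:=s'\be_k$. For $k<m$, the root $\be'_k$ is
positive and different from $\mu$. If $m$ is finite, the first $m$ terms of the two
sequences list the positive roots in the two convex orders, with $\be_m=\mu'$ and
$\be'_m=\mu$.

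Let $S$ be the subalgebra generated by $x$ and $x'$. We prove the following
statement, together with its primed version, for every integer $k$ with
$1\le k\le m$.

\smallskip
$(*)_k$ \emph{There is a chain $R=B_0\supset B_1\supset\dots\supset B_k\supseteq A$,
beginning with the descent $(B,x,h)$, in which $(B_i,z_i,h_{\be_i})$ is a descent of
$B_{i-1}$, the element $z_i\in S$ has weight $\be_i$, and the associated skew
derivation $\pa_i$ preserves $S\cap B_{i-1}$.}

\smallskip
The case $k=1$ is clear. By symmetry it suffices to deduce $(*)_{k+1}$ from the
primed version of $(*)_k$, for $k<m$. The algebra $S$ has no nonzero elements of
weight $\mu-\be'_i$ for $i\le k$. So, successively, each $\pa'_i$ kills $x$, and
$x\in B'_k$.

Let $V$ be any graded subalgebra of $R$ containing $x$. Conjugation by $x$ is
locally finite on $R[x^{-1}]$ by \eqref{level}, which implies that the powers of $x$
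form an Ore set in $V$. Since $V[x^{-1}]$ is graded and stable under this
conjugation, it is graded by levels. Hence $V[x^{-1}]=\theta(V^\flat)[x^{\pm1}]$ for
a unique graded subalgebra $V^\flat$ of $B$. Define
\[
B_{i+1}:=(B'_i)^\flat,\qquad 0\le i\le k .
\]
Then $B_1=B$. Also $A\subseteq B_{k+1}$, because $A$ is $\de$-stable and contained
in $B'_k$. As $S$ is $\pa$-stable, we have $S=\bigoplus_j(S\cap B)x^j$, and so
$S^\flat=S\cap B$.

Fix $i\in[1,k]$. Write $\be:=\be'_i$, $g:=h_\be$ and $s\be=\be+l\mu$. Since $\pa'_i$
kills $x$, it extends to a locally nilpotent skew derivation of $B'_{i-1}[x^{-1}]$
with kernel $B'_i[x^{-1}]$. It satisfies
$\pa'_i(xrx^{-1})=\mu(g)^{-1}x\pa'_i(r)x^{-1}$. By \eqref{level} and \eqref{coroot},
it therefore raises levels by exactly $l$. So $z'_i$ has a nonzero component of
level $-l$, which $\pa'_i$ maps to $1$.

Let $a$ be the lowest component of $z'_i$, of level $f\le-l$. Since $\ad_g(z'_i)$ is
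nilpotent on $x$, so is $\ad_g(a)$. We have $g(x)a=\la^{-l-f}ax$. Lemma
\ref{nil}(a) gives $\la^{-l-f}\be(g)^j=1$ for some $j\ge0$, and
$\be(g)\in\{\la,\la'\}$. By \eqref{pos},
\begin{equation}
\label{lowest}
f=-l,\qquad\ad_g(a)(x)=0,\qquad\pa'_i(a)=1 .
\end{equation}
The operator $\ad_g(a)$ is the lowest component of $\ad_g(z'_i)$. So it preserves
$B'_i[x^{-1}]$, and it is nilpotent on each element of $B'_i$ which has a level. As
it kills $x$, it is locally nilpotent on all of $B'_i[x^{-1}]$.

Define $z_{i+1}\in S\cap B_i$ by $\theta(z_{i+1})=x^la$. Its weight is
$\be_{i+1}$, and $h_{\be_{i+1}}=h^lg$. On $\theta(B_i)$, the operator $x^{-l}\pa'_i$
is a locally nilpotent $(h^lg)^{-1}$-derivation with kernel $\theta(B_{i+1})$. It
preserves $\theta(S\cap B_i)$ and sends $x^la$ to a nonzero scalar. By induction on
the order of nilpotence, $B_i=\bigoplus_jB_{i+1}z_{i+1}^j$. Finally, on
$\theta(B_{i+1})$ we have
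\[
\ad_{h^lg}(x^la)=x^l\ad_g(a).
\]
This operator preserves $\theta(B_{i+1})$, and it is locally nilpotent because
$\ad_g(a)$ is locally nilpotent and kills $x$. This proves $(*)_{k+1}$.

Each step of such a chain lowers the Gelfand--Kirillov dimension by at least one, so
$m$ is finite. The element $z_m\in S$ has weight $\mu'$, so we may take $z_m=x'$.
Then $\ad_{h'}(x')$ is locally nilpotent on $B_m$, and $B_m\subseteq B'$ by
\eqref{base}. Hence $B_m=A$. Likewise $z'_m=x$ and $B'_m=A$. By \eqref{lowest} for
$i=1$, the components of $x'$ have levels in $[-e,0]$. So $\ad_h(x)^{e+1}(x')=0$,
and the other Serre relation follows by symmetry.
\end{proof}

\subsection{Proof of Theorem \ref{D}}
We use induction on $N$, proving at the same time that \emph{the base of every
descent of $R$ is a CGL extension}. The case $N=0$ is trivial. Fix a homogeneous
presentation with last descent $(B,x,h)$, and let $(B',x',h')$ be any descent with
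$B'\neq B$. It suffices to move the given presentation to one which ends with the
second descent. For then $B'$ is a CGL extension of length $N-1$, and the induction
hypothesis connects all presentations of $R$ that end with the same base.

If $x\notin B'$, a reflection and a rescaling do this, by Lemmas \ref{crossed} and
\ref{refl}. If $x\in B'$, take the chains of Proposition \ref{ranktwo}. By the
induction hypothesis, applied successively to $B_1,\dots,B_{m-1}$, the algebra $A$ is
a CGL extension. Again by induction, we can move the given presentation of $B$ to a
presentation of $A$ followed by $z_m,\dots,z_2$. One braid move then replaces
$(z_m,\dots,z_1)$ by $(z'_m,\dots,z'_1)$.
\qed

\section{An effective bound for isomorphisms}
\label{iso}

We return to arbitrary CGL extensions. Their weight spaces may be infinite
dimensional, so even the weights of the images of the generators would not bound the
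degree of an isomorphism. We obtain a bound by expanding each of two presentations
in the quantum torus of the other.

\subsection{Leading exponents}
Let $(x_k)$ and $(x'_k)$ be two homogeneous presentations of $R$. Objects belonging
to the second carry a prime symbol.

Choose positive integers $\deg x_1,\deg x_2,\dots$ successively, so that every
ordered monomial in $\de_k(x_j)$ has degree less than $\deg x_k+\deg x_j$. Order the
ordered monomials by degree, breaking ties lexicographically. For $r\neq0$, let
$\lex(r)\in\Zset_{\ge0}^N$ be the exponent of the largest monomial of $r$, and
$\deg r$ its degree. Then $\lex$ is additive on products. The leading coefficient of
$rr'$ is that of $r'r$ multiplied by $\Lambda(\lex r,\lex r')$, where $\Lambda$ is
the alternating bicharacter of $\Zset^N$ with $\sig_k(x_j)=\Lambda(e_k,e_j)x_j$ for
$j<k$. We write $\wt:\Zset^N\to X$ for the map $e_k\mapsto\wt x_k$. By (F1),
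$\lex(y_k)=\lex(y_{p(k)})+e_k$. Hence
\begin{equation}
\label{sum}
\sum_{j\in P}\lex(y_j)=e_1+\dots+e_N .
\end{equation}

For the second presentation we use instead the lexicographic order in which the
exponent of $x'_N$ is compared first, then that of $x'_{N-1}$, and so on. This gives
$\lex'$ and $\Lambda'$ with the same properties.

\begin{lemma}
\label{basis}
The vectors $b_j:=\lex(y'_j)$ form a basis of $\Zset^N$. For every nonzero $r\in R$
we have $\lex(r)=\sum m_jb_j$ for one of the monomials $(y')^m$ in the expansion of
$r$ in $\TT'$, namely the one for which this sum is largest. The same holds for
$\lex'$, the $y_j$ and $\TT$.
\end{lemma}

\begin{proof}
Comparing leading coefficients gives $y'_iy'_j=\Lambda(b_i,b_j)y'_jy'_i$. So if
$\sum m_jb_j=0$, then $(y')^m$ is central of weight $0$, and $m=0$ by (F4). Thus
distinct monomials in the $y'_j$ have distinct leading exponents. Clearing
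denominators in the expansion of $r$ gives the second statement. Taking $r=x_k$
shows that the $b_j$ generate $\Zset^N$. The argument for $\lex'$ is the same.
\end{proof}

\subsection{The bound}
Assume that $\KK$ is effective. Suppose we know the defining relations of both
presentations, but not the expressions of one set of generators in terms of the
other. Call a quantity \emph{bounded} if it lies in a finite set that can be
computed from these relations. Note that the relations of one presentation allow us
to compute its lattice $X$ and, when $\de_k\neq0$, the scalar $\la_k$, from
$\sig_k\de_k=\la_k\de_k\sig_k$. By (F1) they also give its elements $y_k$ and the
expansions of its generators in its quantum torus.

Elements of bounded degree involve only a bounded set of monomials of $\TT$. So the
last part of Lemma \ref{basis} gives:
\begin{equation}
\label{pairing}
\deg r\text{ and }\deg r'\text{ bounded}\quad\Longrightarrow\quad
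\Lambda'(\lex'r,\lex'r')\text{ bounded}.
\end{equation}

\begin{theorem}
\label{bound}
The degrees of $x'_1,\dots,x'_N$ are bounded.
\end{theorem}

\begin{proof}
Let $\ell_1,\dots,\ell_N$ be the basis dual to $b_1,\dots,b_N$, and let $L_k$ be the
lattice spanned by $b_1,\dots,b_k$. By Lemma \ref{basis} and (F2), every nonzero
$r\in R'_k$ satisfies
\begin{equation}
\label{cone}
\lex(r)\in L_k,\qquad\ell_j(\lex r)\ge0,\quad\forall\,j\in P'_k .
\end{equation}
We prove the following by downward induction on $k$.

\smallskip
$(**)_k$ \emph{The vectors $b_j$, $j\in P'_k$, are bounded. There is a bounded
number of nonzero homogeneous elements $r_i\in R'_k$ whose leading exponents are
bounded, generate $L_k$, and have their sum in the span of the $b_j$, $j\in P'_k$.}

\smallskip
Since $k\in P'_k$, this bounds every $b_k$. The theorem then follows from Lemma
\ref{basis}, because the expansion of $x'_k$ in $\TT'$ is known.

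The two presentations have the same primes up to scalars. So $(**)_N$ holds with
$r_i=x_i$, by \eqref{sum}. Assume $(**)_k$. The lattice $L_k$ is bounded, and so are
the coefficients in $\sum_i\lex(r_i)=\sum_{j\in P'_k}a_jb_j$. By \eqref{cone},
$0\le\ell_j(\lex r_i)\le a_j$. Hence
\begin{equation}
\label{forms}
\text{the linear forms }\ell_j|_{L_k},\ j\in P'_k,\text{ are bounded.}
\end{equation}

Suppose first that $\de'_k\ne0$. Write $p:=p'(k)$, $y:=y'_k=ux'_k-c$ with $u=y'_p$,
$h:=h'_k$ and $\la:=\la'_k$. Put $v:=b_k-b_p$. By (F1), the element
$w:=u^{-1}y=x'_k-u^{-1}c$ satisfies $wa=h(a)w$ for $a\in R'_{k-1}$. Also
$h(w)=\la w$. Therefore
\begin{equation}
\label{comm1}
\Lambda(v,m)=(\wt m)(h)\,\la^{-\ell_k(m)},\qquad\forall\,m\in L_k .
\end{equation}
Let $L_k^0$ be the sublattice of weight $0$. Then $v\in L_k$ solves the system
\[
\Lambda(v,m)=\la^{-\ell_k(m)}\ \ (m\in L_k^0),\qquad
\ell_k(v)=1,\qquad\ell_j(v)=0\ \ (j\in P'_k\setminus\{k\}).
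\]
It is the only solution. Indeed, by Lemma \ref{normal} for $R'_k$, the first
equations place the difference of two solutions in the span of the $b_j$,
$j\in P'_k$, and the remaining ones make it zero. By \eqref{forms}, the system belongs
to a computable finite list. As $\KK$ is effective, each system in the list reduces
to linear equations over $\Zset$. We solve them and discard those without a unique
solution. Thus $v$ is bounded, and so is $b_p$.

Next we bound the degree $\ep(r_i)$ of $r_i$ in $x'_k$. This is the $k$-th entry of
$\lex'(r_i)$, and $\lex'(y)-\lex'(u)=e_k$. So
\[
\frac{\Lambda'(\lex'y,\lex'r_i)}{\Lambda'(\lex'u,\lex'r_i)}
=(\wt r_i)(h)\,\la^{-\ep(r_i)}
=\Lambda(v,\lex r_i)\,\la^{\ell_k(\lex r_i)-\ep(r_i)},
\]
where the second equality is \eqref{comm1}. The left side is bounded by
\eqref{pairing}. Since $\la$ is not a root of unity, there is a computable integer
$M$ with $\ep(r_i)\le M$ for all $i$.

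Substitute $x'_k=u^{-1}(y+c)$. As $u$ and $y$ normalize $R'_{k-1}$ and
quasi-commute, we obtain
\[
u^Mr_i=\sum_ja_{ij}y^j\quad\text{with homogeneous } a_{ij}\in R'_{k-1}.
\]
The nonzero terms have distinct leading exponents, distinguished by $\ell_k$. So
for $j=\ell_k(\lex r_i)$, the element $r'_i:=a_{ij}$ is nonzero and
\[
\lex(r'_i)=\lex(r_i)+Mb_p-\ell_k(\lex r_i)\,b_k .
\]
These vectors are bounded. Together with $b_p$ they generate $L_{k-1}$, and their sum
lies in the span of the $b_j$ with $j\in P'_{k-1}=(P'_k\setminus\{k\})\cup\{p\}$.
Hence the $r'_i$ and $u$ satisfy $(**)_{k-1}$.

If $\de'_k=0$, then $y'_k=x'_k$ and $P'_{k-1}=P'_k\setminus\{k\}$. The last
paragraph applies directly, with $u=1$ and $b_p$ replaced by $0$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
We need to know that nothing changes on passing to the algebraic closure
$\overline\KK$. Here $\KK$ need not be effective.

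\begin{lemma}
\label{closure}
CGL extensions $R$ and $R'$ which become isomorphic over $\overline\KK$ are
isomorphic over $\KK$.
\end{lemma}

\begin{proof}
By Theorem \ref{B}, $\overline R:=R\otimes\overline\KK$ has a homogeneous
presentation $(x'_k)$ which satisfies the defining relations of $R'$. Let $S_k$ be
the $\overline\KK$-subalgebra generated by $x'_1,\dots,x'_k$. For $k<N$, a nonzero
element $r\in\overline R$ lies in $S_k$ exactly when $\lex'(r)$ precedes $e_{k+1}$.
By Lemma \ref{basis}, $S_k$ is thus the intersection of $\overline R$ with the span
of a set of monomials in the $y_j$. So $S_k$ is defined over $\KK$.

By (F4), $y'_k$ spans the space of elements of $S_k$ which have its weight and obey
its commutation rule with $S_k$. The scalars in that rule lie in $\KK$, so this line
is defined over $\KK$. Hence $y'_k$ is a $\overline\KK$-multiple of an element of
$R$.

Suppose that $x'_1,\dots,x'_{k-1}\in R$. If $\de'_k=0$, then by (F3) some element of
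$\HH(\overline\KK)$ fixes these generators and moves $x'_k=y'_k$ into $R$. We apply
it to the whole presentation, which does not change the relations. If $\de'_k\ne0$,
then $ux'_k=\al y+c$, where $u=y'_{p'(k)}$, $c=c'_k$ and $y$ lie in $R$, and
$\al\in\overline\KK$. Were $\al\notin\KK$, a $\KK$-linear map $\overline\K\to\KK$
fixing $1$ and killing $\al$ would give $c\in uR$. Then $u$ would divide $c$ in
$S_{k-1}$, contrary to (F1). So $\al\in\KK$ and $x'_k\in R$. By induction we may
assume that all $x'_k$ lie in $R$, and then $R\cong R'$.
\end{proof}

Now let $R$ and $R'$ be CGL extensions over an effective field. If their lengths or
ranks differ, they are not isomorphic, by Gelfand--Kirillov dimension and Theorem
\ref{B}. Otherwise, compute the bound of Theorem \ref{bound} for both orderings of the
pair. This computation consists of finitely many steps of integer linear algebra,
and it terminates whether or not the algebras are isomorphic.

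If $R\cong R'$, then by Theorem \ref{B} some isomorphism identifies their maximal
tori. That isomorphism and its inverse send generators to elements whose degrees obey
the two bounds. The existence of mutually inverse homomorphisms with this property is
expressed by finitely many polynomial equations in the coefficients of the images of
the generators. A Gr\"obner basis computation decides whether these equations have a
solution over $\overline\KK$. If they have none, then $R\not\cong R'$. If they have
one, then $R\cong R'$ by Lemma \ref{closure}.
\qed

\end{document}
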